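# Finite Lifetime of Generic Irrotational Universes in Logarithmic $f(R,T)$ Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model $f(R,T)=R-16\pi G\alpha\ln T$ has been reported to give quintessence-like dark energy with a $\Lambda$CDM limit at late times. We investigate when this limit is reached. The flat FLRW dust equations are solved exactly; the solution tends to de Sitter space, but its dark energy is phantom. We then drop all symmetry and smallness assumptions. We prove that an expanding irrotational universe on the three-torus, or on any closed orientable three-manifold without non-separating spheres, is future timelike geodesically incomplete whenever the dust has non-zero circulation. The lifetime obeys an explicit and asymptotically sharp bound. When the first Betti number is positive, the initial data concerned are open and dense among expanding irrotational data. Expanding Bianchi models other than type IX reach the de Sitter limit if and only if they are untilted. Among causal barotropic fluids with $\Lambda>0$, the incompleteness theorem holds exactly for those whose number density divided by chemical potential is bounded away from zero.

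## 1 Introduction

Supernova observations [1] show that the expansion of the universe is accelerating. The simplest explanation is a cosmological constant $\Lambda$, with equation of state (EoS) parameter $-1$. Dynamical alternatives are called quintessence or phantom according as this parameter lies above or below $-1$.

Harko et al. [2] proposed $f(R,T)$ gravity, whose Lagrangian depends on the trace $T$ of the stress-energy tensor. For $f=R+F(T)$ the field equations are those of general relativity with a conserved effective fluid [3]. Other prescriptions for varying the fluid give different equations [4]; we use those of [2] throughout.

Logarithmic trace terms were studied by Elizalde et al. [5], by Deb and Deshamukhya [6], and recently in a Herglotz formulation [7]. Maurya, Singh and Gaur [8] considered $f=R-16\pi G\alpha\ln T$ and concluded that it behaves as quintessence and approaches $\Lambda$CDM at late times. These studies assume an FLRW space-time.

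More is known in general relativity with $\Lambda>0$. Wald [9] proved the approach to de Sitter space for expanding Bianchi models other than type IX. Speck [10] proved the future stability of FLRW for constant sound speed $0<c_s^2<1/3$, while stiffer fluids tend to become extremely tilted [11]. Stiff fluids with plane symmetry were treated in [12]. The result closest to ours is due to Fournodavlos [13]. He showed that near-FLRW solutions with a massless scalar field in general cease to describe a stiff fluid, because the gradient of the field becomes spacelike.

Here we prove a breakdown theorem for data of any size, with no symmetry. It complements [13], since it needs non-zero circulation but no closeness to a known solution. The idea is that conservation of particle number and of circulation bounds the least cross-sectional area of the universe, whereas $\Lambda>0$ forces that area to grow. Exponential growth of least areas under mean curvature flow was found by Mirbabayi [14], with half the de Sitter rate. The full rate was obtained by Creminelli et al. [15] for two-dimensional symmetry orbits. We refine the argument of [14] to get the full rate without symmetry, which makes our lifetime bound sharp.

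Sect. 2 gives the field equations and their FLRW solution. Sect. 3 proves the lifetime bound and its genericity. Sect. 4 discusses the dark energy parameters, homogeneous models and sharpness, and Sect. 5 concludes.

## 2 Field Equations for Logarithmic $f(R,T)$-Gravity and Exact Solution

We use signature $(+,-,-,-)$ and $8\pi G=c=1$. For $f=R+F(T)$ and a perfect fluid with $L_m=-p$, the equations of [2] are

$$G_{ij}=T_{ij}+F'(T)\,(T_{ij}+p\,g_{ij})+\tfrac12F(T)\,g_{ij}.\tag{1}$$

Take $F=-2\alpha\ln(T/T_*)$, where $T_*$ is the unit of density in the logarithm. We assume $0<2\alpha<T_*$, as holds for the values fitted in [8]. For dust, $T_{ij}=\rho u_iu_j$, Eq. (1) becomes

$$G_{ij}=(\varepsilon+P)u_iu_j-Pg_{ij}+\Lambda g_{ij},\tag{2}$$

where

$$\varepsilon=\rho-2\alpha-P,\qquad P=\alpha\ln\frac{\rho}{2\alpha},\qquad \Lambda=\alpha\ln\frac{T_*}{2\alpha}=:3h^2>0.\tag{3}$$

The Bianchi identity gives

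$$u^i\nabla_i[\rho(\rho-2\alpha)]=-2\rho(\rho-2\alpha)\nabla_iu^i.\tag{4}$$

So the condition $\rho>2\alpha$ is preserved along flow lines. We work on this branch, which contains the matter era. Define

$$n=\sqrt{\rho(\rho-2\alpha)},\qquad \mu=\frac{d\varepsilon}{dn}=\frac n\rho,\qquad c_s^2=\frac{dP}{d\varepsilon}=\frac{\alpha}{\rho-\alpha}.\tag{5}$$

Then $\varepsilon+P=n\mu$, and $n$ is a conserved number density by (4). In flat FLRW space-time $n=n_0(1+z)^3$, and the exact solution is

$$\rho=\alpha+\sqrt{\alpha^2+n_0^2(1+z)^6},\qquad 3H^2=\Lambda+\rho-2\alpha-\alpha\ln\frac{\rho}{2\alpha}.\tag{6}$$

This differs from [8] for two reasons. First, the separate conservation law $\rho\propto a^{-3}$ imposed there is incompatible with (4). Second, the term $2\alpha/T$ in Eq. (3) of [8] has the opposite sign to that given by (1). If that sign is kept, the Bianchi identity gives $(\rho+2\alpha)^3/\rho\propto a^{-6}$. The left side is at least $27\alpha^2$, so $a$ is bounded and there is no de Sitter limit at all.

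Our proofs apply to (2) for a wider class of matter. Call a barotropic fluid *admissible* if $\varepsilon(n)$ is smooth on $(0,\infty)$ and

$$\varepsilon(0^+)=0,\qquad \mu=\varepsilon'>0,\qquad P=n\mu-\varepsilon,\qquad 0<c_s^2=n\mu'/\mu\le1 .$$

Then $0\le P\le\varepsilon$, and (2) implies

$$R_{ij}X^iX^j\ge\tfrac12(\varepsilon+3P)-\Lambda\ge-\Lambda\quad\text{for unit timelike }X.\tag{7}$$

The ratio $\kappa=n/\mu$ is non-decreasing, because $d\ln\kappa/d\ln n=1-c_s^2$. Put

$$\kappa_0=\lim_{n\to0}\frac n\mu\ \ge0 .\tag{8}$$

Logarithmic dust is admissible, with $\kappa=\rho$ and $\kappa_0=2\alpha$. The stiff fluid $P=\varepsilon$ is also admissible with $\kappa_0>0$.

With $\mathcal V=\mu u_i\,dx^i$, the fluid equations take the standard form [16]

$$\nabla_i(nu^i)=0,\qquad \iota_u\,d\mathcal V=0.\tag{9}$$

## 3 Geometrical Constraints

In this section $(M,g)$ is a smooth globally hyperbolic solution of (2), with $\Lambda=3h^2>0$ and an admissible fluid. It has a closed, connected, orientable spacelike Cauchy surface $\Sigma$ in which every embedded sphere separates. The three-torus and all other closed orientable aspherical manifolds have this property.

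### Particle Number and Circulation

On a spacelike slice let $\gamma$ be the positive definite induced metric, $\nu$ the future unit normal and $k$ the second fundamental form. We write $\theta=\operatorname{tr}k$, which equals $3H$ in FLRW. Let $W=g(u,\nu)$ and $D=nW$, and let $V$ be the restriction of $\mathcal V$ to the slice. The constraint equations are

$$ {}^3R+\theta^2-|k|^2=2(\Lambda+E),\qquad \operatorname{div}(k-\theta\gamma)=DV,\tag{10}$$

where $E=(\varepsilon+P)W^2-P>0$. Since $|V|^2=\mu^2(W^2-1)$,

$$D^2=n^2+\kappa(n)^2|V|^2.\tag{11}$$

The right side increases from $\kappa_0^2|V|^2$ to infinity with $n$, and its derivative is positive. Fluid states therefore correspond smoothly and bijectively to pairs $(D,V)$ with

$$D>\kappa_0|V|.\tag{12}$$

Differentiating $E=D\sqrt{\mu^2+|V|^2}-P$ at fixed $V$, and using $dP=n\,d\mu$, gives $\partial E/\partial D=\mu W>0$.

By (9), the particle number $N=\int D\,d\mathrm{vol}$ is the same on all spacelike Cauchy surfaces. The flow is *irrotational* if $dV=0$ on $\Sigma$. In that case (9) gives $d\mathcal V=0$ on $M$, so the class $[V]\in H^1(\Sigma,\mathbb R)$ is conserved. Its periods are the circulations of the fluid around closed loops.

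For a class $\xi\in H^1(\Sigma,\mathbb R)$, set

$$\|\xi\|_\gamma=\inf\Big\{\int|\eta|\,d\mathrm{vol}\ :\ d\eta=0,\ [\eta]=\xi\Big\}.$$

This is a norm, by Poincaré duality and the bound $|\int\eta\wedge\beta|\le\sup|\beta|\int|\eta|$ for closed two-forms $\beta$. Write $A=\|[V]\|_\gamma$. Integrating (12) gives

$$\kappa_0A<N\quad\text{on every spacelike Cauchy surface.}\tag{13}$$

### Least Area

Let $\xi\ne0$ be an integral class. Then $\|\xi\|_\gamma$ is the least area of an integral two-cycle Poincaré dual to $\xi$. Indeed, each representative $\eta$ is the differential of a map to $\mathbb R/\mathbb Z$, and by the coarea formula $\int|\eta|$ is the mean area of its level sets. Conversely, smoothing a cycle gives forms for which $\int|\eta|$ tends to its area.

The least area is attained by a smooth embedded oriented surface $S$, whose components may carry multiplicities [17]. Each component is stable, minimal and homologically non-trivial. None is a sphere, since spheres separate.

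Let $e$, $II$ and $K$ be the unit normal, second fundamental form and Gauss curvature of $S$. As in [18], we use the stability inequality with test function 1, together with the Gauss equation:

$$0\ge\int_S\big({}^3\mathrm{Ric}(e,e)+|II|^2\big)=\int_S\Big(\tfrac12{}^3R+\tfrac12|II|^2-K\Big).$$

The Gauss–Bonnet theorem then gives $\int_S{}^3R\le0$.

Let $k_S=\theta-k(e,e)$ be the trace of $k$ along $S$. Since $|k|^2\ge\frac12k_S^2+(\theta-k_S)^2$, the first constraint in (10) yields

$$2\Lambda-{}^3R<2\theta k_S-\tfrac32k_S^2.\tag{14}$$

Suppose $0<\theta\le\theta_m$ on the slice, with $\theta_m$ constant. Denote area averages over $S$ by $\langle\cdot\rangle$, and put $I=\langle\theta k_S\rangle$. By the Cauchy–Schwarz inequality, $I^2\le\theta_m^2\langle k_S^2\rangle$. Averaging (14) therefore gives

$$I>\Lambda+\frac{3I^2}{4\theta_m^2}.$$

This quadratic inequality forces

$$\theta_m>3h,\qquad \frac{I}{\theta_m}>\frac23\Big(\theta_m-\sqrt{\theta_m^2-9h^2}\Big).\tag{15}$$

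### Hubble Parameter

Now assume that $\theta>0$ on $\Sigma$ and $H^1(\Sigma,\mathbb R)\neq0$. Put

$$H_0=\tfrac13\max_\Sigma\theta,\qquad b=\sqrt{\frac{H_0-h}{H_0+h}} .$$

By (15), $H_0>h$, so $0<b<1$.

Move $\Sigma$ by mean curvature flow, that is, with velocity $\theta\nu$ in a parameter $\tau$. We use the following result of Ecker and Huisken [19, Theorem 4.1], in the form valid under (7) given in [20, Sects. 2 and 4.2]. The flow exists for a short time, consists of smooth spacelike Cauchy surfaces $\Sigma_\tau$, and can be continued as long as it stays in a compact subset of $M$.

Along the flow,

$$\partial_\tau\gamma=2\theta k,\qquad \partial_\tau\theta=\Delta\theta-\theta\big(|k|^2+R_{ij}\nu^i\nu^j\big).$$

By (7), the inequality $|k|^2\ge\theta^2/3$ and the maximum principle, we have $0<\theta\le\theta_m(\tau)$, where

$$\frac{d\theta_m}{d\tau}=\theta_m\Big(\Lambda-\frac{\theta_m^2}{3}\Big),\qquad\theta_m(0)=3H_0.$$

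In terms of the parameter $t=\int_0^\tau\theta_m\,d\tau'$, the solution is

$$\theta_m=3h\,\frac{1+r^2}{1-r^2},\qquad r=be^{-ht}.\tag{16}$$

For an integral class $\xi\neq0$, the function $\tau\mapsto\|\xi\|_{\gamma(\tau)}$ is locally Lipschitz. Let $\tau_1$ be a point of differentiability, and let $S$ be a minimizer at $\tau_1$. The $\gamma(\tau)$-area of the fixed cycle $S$ bounds $\|\xi\|_{\gamma(\tau)}$ from above, with equality at $\tau_1$. The two derivatives thus agree there, so $d\ln\|\xi\|/d\tau=I$. From (15) and (16),

$$\frac{d}{dt}\ln\|\xi\|\ge2h\,\frac{1-r}{1+r}\quad\text{almost everywhere.}$$

Integration gives

$$\|\xi\|_{\gamma(\tau)}\ \ge\ e^{2ht}\Big(\frac{1+r}{1+b}\Big)^4\|\xi\|_{\gamma(0)}.\tag{17}$$

By homogeneity and continuity of the two norms, (17) extends to rational classes and then to all real classes.

### Lifetime of the Universe

Define the *lifetime* $t_*$ as the supremum of those $t$ for which every future unit-speed geodesic normal to $\Sigma$ exists on $[0,t]$. If $t_*$ is finite, compactness of $\Sigma$ provides an inextendible normal geodesic of length $t_*$.

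**Theorem 1.** *Let $\kappa_0>0$. Suppose that the flow is irrotational, with $[V]\ne0$ and $\theta>0$ on $\Sigma$. Let $A_0$ be the value of $A$ on $\Sigma$. Then $M$ is future timelike geodesically incomplete, and*

$$\boxed{\ t_*\le\frac1{2h}\ln\frac{N}{\kappa_0A_0}+\frac2h\ln(1+b).\ }\tag{18}$$

*For logarithmic $f(R,T)$ dust, $\kappa_0=2\alpha$.*

*Proof.* By (13) and (17), as long as the mean curvature flow exists,

$$A_0\,e^{2ht}(1+b)^{-4}<N/\kappa_0.$$

So the maximal flow ends at a value $t_f$ of $t$ that does not exceed the right side of (18). Since $\theta_m>3h$, the corresponding value of $\tau$ is finite.

Because $\theta>0$, the flow foliates the region between $\Sigma$ and $\Sigma_\tau$, and the metric there is $\theta^2d\tau^2-\gamma$. A causal curve from $\Sigma$ to a point of $\Sigma_\tau$ stays in this region, so its length is at most $t(\tau)\le t_f$. By global hyperbolicity, each such point is reached from $\Sigma$ by a maximizing normal geodesic.

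If $t_f<t_*$, the whole flow would therefore lie in the compact set $\{\exp_x(s\nu):x\in\Sigma,\ 0\le s\le t_f\}$. It could then be continued, which is a contradiction. Hence $t_*\le t_f$. ∎

No trapped surface is assumed. Moreover, the incompleteness cannot be caused solely by crushing singularities in the sense of [15], since in that case the mean curvature flow would exist for all $\tau$ [15, Theorem 2].

### Generic Initial Data

Let $\mathcal D$ be the set of smooth solutions $(\gamma,k,D,V)$ of (10) and (12) on $\Sigma$ with $dV=0$ and $\theta>0$. We give it the $C^\infty$ topology.

**Theorem 2.** *If $H^1(\Sigma,\mathbb R)\ne0$, the data with $[V]\ne0$ are open and dense in $\mathcal D$. Hence, for $\kappa_0>0$, the data whose maximal development is future timelike geodesically complete are nowhere dense in $\mathcal D$.*

Symmetries obstruct perturbations of the constraints. We remove them first, in the spirit of [21].

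*Proof.* Openness is clear. For density, start from data with $V$ exact, so that $\mathcal V=d\phi$ on their development.

*Step 1: a comoving ball.* At a maximum of $\phi|_\Sigma$, the level set of $\phi$ is tangent to $\Sigma$. In Gaussian coordinates it is the graph of a function of size $O(|x|^2)$. Cutting this function off at a small radius gives a spacelike Cauchy surface $\Sigma'$, which is $C^1$-close to $\Sigma$ and has $V=0$ on a ball $B$.

The Einstein–Euler equations are Cauchy stable [16], and both irrotationality and $[V]$ are conserved. It therefore suffices to approximate the data on $\Sigma'$ by irrotational data with $[V]\neq0$.

We keep $\gamma$ fixed. Since $\partial E/\partial D>0$, the first constraint in (10) determines $D$ as a smooth pointwise function of $(k,V)$ near the given data. On $B$, $D$ is a function of $J={}^3R+\theta^2-|k|^2$ with non-zero derivative.

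*Step 2: removing symmetries.* Let $\mathfrak k_J$ be the space of Killing fields $X$ of $(B,\gamma)$ with $X(J)=0$. Its dimension is at most six. Suppose it contains some $X_0\ne0$.

The functions $X(J)$, with $X$ any Killing field of $B$, form a finite-dimensional space. So there is a finite set $Z\subset B$ such that $X(J)=0$ on $Z$ implies $X(J)=0$ on $B$. Choose a flow box $U$ of $X_0$ in $B\setminus Z$. By Delay's theorem [22], $U$ carries a non-zero smooth, compactly supported, trace-free and divergence-free symmetric tensor $s$.

Replace $k$ by $k+\lambda s$, and redefine $D$ by the first constraint. The second constraint still holds, because $V=0$ on $B$. The function $J$ becomes

$$J_\lambda=J-2\lambda\,k\cdot s-\lambda^2|s|^2,$$

which differs from $J$ for all small $\lambda\ne0$. Since $J_\lambda=J$ near $Z$, we have $\mathfrak k_{J_\lambda}\subset\mathfrak k_J$. Since $J_\lambda-J$ is non-zero and compactly supported in a flow box of $X_0$, we have $X_0\notin\mathfrak k_{J_\lambda}$. After at most six arbitrarily small changes of this kind, $\mathfrak k_J=0$.

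*Step 3: adding circulation.* Put $\pi=k-\theta\gamma$. The remaining constraint is

$$\Phi(\pi,V):=\operatorname{div}\pi-D(\pi,V)\,V=0.$$

Let $L$ be its linearization with respect to $\delta\pi$ and to exact variations $\delta V=d\chi$. For $\delta\pi=\mathcal L_Y\gamma$ and $\chi=0$, it is an elliptic operator $L_0$ on the vector field $Y$. In Hölder spaces $L$ thus has closed range of finite codimension, and any vector field $X$ annihilating the range is smooth.

Arbitrary variations $\delta\pi$ give

$$\tfrac12\mathcal L_X\gamma=-V(X)\,\frac{\partial D}{\partial\pi}.\tag{19}$$

So $X$ is a Killing field on $B$. Variations $\chi$ supported in $B$ give $\operatorname{div}(DX)=0$ there. Hence $X(J)=0$ on $B$, and $X=0$ on $B$ by Step 2.

Equation (19) expresses the symmetrized derivative of $X$ linearly in terms of $X$. As for the Killing equation, one further differentiation shows that $(X,\nabla X)$ obeys a homogeneous linear ODE along every curve. Thus $X=0$ everywhere, and $L$ is onto.

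Choose finitely many smooth pairs $(\pi_j,\chi_j)$ whose images under $L$ span a complement of the range of $L_0$. Choose also a closed, non-exact one-form $\eta$. For small $\lambda$, the implicit function theorem gives $Y\in C^{2,1/2}$ and numbers $c_j$, all tending to zero with $\lambda$, such that

$$\Phi\Big(\pi+\mathcal L_Y\gamma+\sum_jc_j\pi_j,\ \ V+\sum_jc_j\,d\chi_j+\lambda\eta\Big)=0.$$

This is a semilinear elliptic equation for $Y$, so $Y$ is smooth and tends to zero in $C^\infty$. The new data have circulation class $\lambda[\eta]\ne0$. The last assertion of the theorem follows from Theorem 1. ∎

## 4 Discussion of Results

### Deceleration Parameter and Om Diagnostic

For the FLRW solution (6),

$$q=-1+\frac32\,\frac{\rho-2\alpha}{\Lambda+\varepsilon}.$$

Thus $q\to1/2$ at high redshift, while $q\to-1$ and $H\to h$ as $z\to-1$. There is exactly one transition to acceleration, since $q=0$ is equivalent to $\varepsilon+3P=2\Lambda$.

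With the definitions $\rho^{(de)}=3H^2-\rho$ and $p^{(de)}=P-\Lambda$ used in [8], we get $\rho^{(de)}+p^{(de)}=-2\alpha$. Wherever $\rho^{(de)}>0$,

$$\omega^{(de)}=-1-\frac{2\alpha}{\rho^{(de)}}<-1 .$$

The Om diagnostic [23], which does not depend on this splitting, agrees. Since $\varepsilon''(n)>0$, $H^2$ is strictly convex in $(1+z)^3$. The chord slope $Om(z)=(H^2/H_0^2-1)/((1+z)^3-1)$ therefore increases with $z$, which is the phantom signature.

### Homogeneous Models

For homogeneous data we can allow vorticity and obtain a complete criterion.

**Theorem 3.** *Consider an initially expanding Bianchi model, not of type IX, with $\Lambda>0$ and an admissible fluid.*

*(i) If $V=0$ or $\kappa_0=0$, it is future timelike geodesically complete, with $\theta\to3h$, and the shear and $E$ tend to zero.*

*(ii) If $V\ne0$ and $\kappa_0>0$, then $t_*<\infty$. As $t\to t_*$, $\gamma$ and $k$ have finite limits with $\gamma$ non-degenerate, while $n\to0$ and $W\to\infty$.*

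*Proof.* Use proper time $t$ normal to the homogeneous slices and an invariant spatial frame. The equations are then smooth ODEs for $(\gamma,k,D,V)$ on the domain (12).

The metric is controlled as in Wald [9]. For these Bianchi types ${}^3R\le0$. With $\sigma$ the shear, (10) gives

$$\theta>3h,\qquad|\sigma|^2+2E\le\tfrac23(\theta^2-9h^2).$$

By (7), $\dot\theta\le\Lambda-\theta^2/3$, so $\theta$ is bounded by the function (16). Hence $|k-h\gamma|=O(e^{-ht})$. Consequently $e^{-2ht}\gamma$ stays uniformly equivalent to $\gamma(0)$ while the solution exists.

Write $u=W(\partial_t+w)$. Since $|w|<1$, the frame components of $w$ are $O(e^{-ht})$. Equations (9) become

$$\partial_tV=-\iota_w\,dV,\qquad \partial_t\big(D\sqrt{\det\gamma}\big)=-D\sqrt{\det\gamma}\;\operatorname{div}w .$$

Here $dV$ and $\operatorname{div}w$ are linear in $V$ and $w$ respectively, with coefficients given by the structure constants. Both equations are thus linear with coefficients $O(e^{-ht})$. It follows that $e^{3ht}D$ stays between positive constants, and so does $e^{ht}|V|$ unless $V\equiv0$.

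In case (i), the solution remains in a compact part of the domain on bounded time intervals, so it is global. At late times $k$ is positive definite. Then $dt/ds$ is non-increasing along timelike geodesics with proper time $s$, which proves completeness.

In case (ii), $D/|V|$ is comparable to $e^{-2ht}$, so (12) can hold only for a finite time. The stresses are bounded in terms of $E$, so all the variables have bounded derivatives and finite limits. The limit must satisfy $D=\kappa_0|V|$. By (11), $n\to0$ and $W=D/n\to\infty$, so the normal geodesics cannot be extended in any smooth fluid solution. ∎

For logarithmic dust, case (ii) means that $\rho\to2\alpha$ and the four-velocity becomes null. The tensor $T_{ij}$ diverges in the normal frame, although the curvature stays bounded there.

### Sharpness of the Lifetime Bound

On the torus $(\mathbb R/2\pi\mathbb Z)^3$ put

$$\psi_1=\cos x^3\,dx^1+\sin x^3\,dx^2,\qquad \psi_2=-\sin x^3\,dx^1+\cos x^3\,dx^2 .$$

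For any $H_0>h$, take the Bianchi VII$_0$ data

$$\gamma=e^{2\beta}\psi_1^2+e^{-2\beta}\psi_2^2+(dx^3)^2,\qquad k=H_0\gamma+\zeta\,(\psi_1\otimes\psi_2+\psi_2\otimes\psi_1).\tag{20}$$

These belong to the irrotational tilted family studied in [11]. Here ${}^3R=-2\sinh^22\beta$, and (10) reads

$$E=3H_0^2-\Lambda-\zeta^2-\sinh^22\beta,\qquad DV=-2\zeta\sinh2\beta\;dx^3 .$$

The map $(D,V)\mapsto(E,DV)$ is locally invertible at $V=0$. So for small $\beta,\zeta\ne0$ there is a solution with $V$ a non-zero constant multiple of $dx^3$. These data tend to flat FLRW data as $\beta,\zeta\to0$.

Let $\kappa_0>0$. The invariant unit vector field $e$ along $V$ is divergence-free, so $\int|\eta|\ge|\int\eta(e)|=\int|V|$ for every closed $\eta$ in $[V]$. Hence $A=\int|V|$ and $d\ln A/dt=k_S$. By the proof of Theorem 3, the solution ends exactly when $\kappa_0A=N$.

Since ${}^3R\le0$ and $\theta\le\theta_m$, (14) and (16) give

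$$k_S\le\tfrac23\Big(\theta+\sqrt{\theta^2-9h^2}\Big)\le2h\,\frac{1+r}{1-r}.$$

Thus $A\le A_0e^{2ht}(1-b)^{-4}$. Together with (18), this shows that for these solutions

$$\frac2h\ln(1-b)\ \le\ t_*-\frac1{2h}\ln\frac N{\kappa_0A_0}\ \le\ \frac2h\ln(1+b).\tag{21}$$

The gap between the two bounds is independent of the circulation and vanishes as $H_0\to h$. Neither the coefficient $1/2h$ nor the constant $\kappa_0$ in (18) can therefore be improved.

If instead $\kappa_0=0$, Theorem 3 shows that the data (20) give future complete universes with non-zero circulation. So, among admissible fluids, *circulation forces incompleteness if and only if $\kappa_0>0$*.

## 5 Conclusion

We have examined the late-time limit of logarithmic $f(R,T)$ dust cosmology, first in FLRW space-time and then without symmetry. The main results are the following.

- The flat FLRW solution is (6). It has one transition to acceleration and a de Sitter future, and its dark energy is phantom.
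- On a closed orientable manifold without non-separating spheres, every expanding irrotational universe with non-zero circulation is future incomplete. Its lifetime obeys (18), with no symmetry or smallness assumption.
- On the three-torus, and whenever the first Betti number of such a manifold is positive, these data are open and dense among expanding irrotational data. A future complete approach to the $\Lambda$CDM limit is therefore non-generic in this class.
- An expanding Bianchi model other than type IX reaches the de Sitter limit if and only if it is untilted.
- The lifetime bound is asymptotically sharp. Among causal barotropic fluids with $\Lambda>0$, the incompleteness theorem holds exactly when $\kappa_0>0$, a class that includes the stiff fluid of general relativity.

Theorem 1 does not cover inhomogeneous flows with vorticity or flows whose circulations all vanish. Outside the homogeneous case it also does not identify which quantity diverges at the end. These questions remain open here.

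## References

[1] A. G. Riess et al., Astron. J. 116 (1998) 1009; S. Perlmutter et al., Astrophys. J. 517 (1999) 565.

[2] T. Harko, F. S. N. Lobo, S. Nojiri, S. D. Odintsov, Phys. Rev. D 84 (2011) 024020.

[3] H. Shabani, A. H. Ziaie, arXiv:1704.02501.

[4] S. B. Fisher, E. D. Carlson, arXiv:1908.05306; C. G. Boehmer, E. Al-Nasrallah, arXiv:2509.24843.

[5] E. Elizalde, N. Godani, G. C. Samanta, arXiv:1907.05223.

[6] B. Deb, A. Deshamukhya, arXiv:2207.10610.

[7] Vishal M C, S. Tarai, arXiv:2609.31800.

[8] D. C. Maurya, J. Singh, L. K. Gaur, *Dark Energy Nature in Logarithmic $f(R,T)$ Cosmology*, arXiv:2212.05605.

[9] R. M. Wald, Phys. Rev. D 28 (1983) 2118.

[10] J. Speck, arXiv:1102.1501.

[11] W. C. Lim, R. J. Deeley, J. Wainwright, arXiv:gr-qc/0601040; A. A. Coley, S. Hervik, W. C. Lim, arXiv:gr-qc/0605128.

[12] P. G. LeFloch, S. B. Tchapnda, arXiv:1011.4571.

[13] G. Fournodavlos, arXiv:2104.03771.

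[14] M. Mirbabayi, arXiv:1810.01431.

[15] P. Creminelli, O. Hershkovits, L. Senatore, A. Vasy, arXiv:2004.10754.

[16] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009.

[17] H. Federer, *Geometric Measure Theory*, Springer, 1969, Chapter 5.

[18] R. Schoen, S.-T. Yau, Ann. of Math. 110 (1979) 127.

[19] K. Ecker, G. Huisken, Commun. Math. Phys. 135 (1991) 595.

[20] G. J. Galloway, E. Ling, arXiv:2410.16619.

[21] R. Beig, P. T. Chruściel, R. Schoen, Ann. Henri Poincaré 6 (2005) 155.

[22] E. Delay, Commun. Partial Differential Equations 37 (2012) 1689.

[23] V. Sahni, A. Shafieloo, A. A. Starobinsky, Phys. Rev. D 78 (2008) 103502.
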